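# Regression quantiles are Gaussian up to the square-root dimension threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many regressors can quantile regression carry before its normal approximation fails? For general designs, the known sufficient conditions require $p^3/n\to0$, with extra logarithms, even for a single contrast. We prove that the entire estimator is within total variation distance $C\sqrt{ph}$ of its classical Gaussian limit, where $h$ is the largest leverage. The design is arbitrary. The errors may be heteroscedastic and need no moments. For balanced designs the bound is $Cp/\sqrt n$, and we prove a matching lower bound for every such design with an intercept. The threshold is therefore $p^2/n\to0$, with no logarithm and no smoothing of the loss.

## 1. Introduction

Let $y_i=x_i^\top\beta+e_i$ for $i\le n$, with deterministic $x_i\in\mathbb R^p$ and invertible $\Sigma=\sum_i x_ix_i^\top$. The leverages are $h_i=x_i^\top\Sigma^{-1}x_i$, and $h=\max_i h_i\ge p/n$. A sequence of designs is *balanced* if $h=O(p/n)$.

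Fix $\tau\in(0,1)$ and put $\nu=\tau(1-\tau)$. The regression quantile [KB78] minimises
$$\sum_i\rho_\tau(y_i-x_i^\top b),\qquad \rho_\tau(t)=\max\{\tau t,(\tau-1)t\}.$$
We let $\hat\beta$ be the lexicographically smallest minimiser, in any fixed linear coordinates. Our only assumption is the following, for some $K\ge1$.

**(A)** The $e_i$ are independent, with continuous distribution functions $F_i$ satisfying $F_i(0)=\tau$. On $[-1/K,1/K]$, each $F_i$ has a $K$-Lipschitz density $f_i$ with $1/K\le f_i\le K$.

The classical covariance is $V=\nu J^{-1}\Sigma J^{-1}$, where $J=\sum_i f_i(0)x_ix_i^\top$.

### Previous results

Normality of contrasts with growing $p$ was proved by Welsh [W89], He and Shao [HS00], Belloni, Chernozhukov, Chetverikov and Fernández-Val [BCCF19], and Pan and Zhou [PZ21]. These results need at least $p^3/n\to0$, with extra logarithms. For smooth scores, [HS00] needs only $p^2\log p/n\to0$.

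He, Pan, Tan and Zhou [HPTZ23] reach $p^{8/3}/n\to0$ for a different, smoothed estimator. They describe the earlier conditions as the best known for standard quantile regression, and attribute their gain to smoothing. To my knowledge, it has remained open whether nonsmoothness really costs a power of $p$.

For fixed $p$, Portnoy [P12] approximates the density of $\hat\beta$ with relative error $n^{-1/2}(\log n)^{3/2}$, which gives the same rate for probabilities. He assumes a bounded design satisfying a Cramér-type condition.

More is known for special designs. For the common slope in panels with $N$ fixed effects and $T$ periods, Galvao, Gu and Volgushev [GGV20] need $N(\log T)^2/T\to0$. Chiang and Wu [CW26] and Chiang, Galvao, Wei and Wu [CGWW26] obtain normal limits with bias in one-way and two-way panels. Local bases are treated in [CVC17, CFS24]. These results use the structure of those designs.

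### New results

Constants $c,C>0$ depend only on $\tau$ and $K$, and may change from line to line.

**Theorem 1.** Under (A), for every design,
$$d_{\rm TV}\big(\mathcal L(\hat\beta),N(\beta,V)\big)\le C\sqrt{ph}.$$

**Theorem 2.** For each $\tau$ there are a distribution $F$ satisfying (A), for some $K$, and a constant $c>0$ with the following property. For every design with an intercept and $h\le c$, and for i.i.d. errors with law $F$,
$$d_{\rm TV}\big(\mathcal L(\hat\beta),N(\beta,V)\big)\ge c\min\{1,p/\sqrt n\}.$$

Thus, for balanced designs with an intercept and $p/n\to0$, the Gaussian approximation holds for all errors satisfying (A) **if and only if $p^2/n\to0$**. For fixed $p$, Theorem 1 gives the rate $n^{-1/2}$, with no logarithm and no Cramér condition.

**Corollary 3.** Assume (A), and put $\sigma_u^2=u^\top Vu$ for $u\neq0$.

(a) Every measurable choice $\tilde\beta$ of minimiser satisfies
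$$\sup_{u\ne0,\,z}\big|P\{u^\top(\tilde\beta-\beta)\le z\sigma_u\}-\Phi(z)\big|\le C\sqrt{ph}.$$

(b) If $ph\to0$, then for any deterministic $u$,
$$u^\top(\hat\beta-\beta)=u^\top J^{-1}\sum_i x_i(\tau-1\{e_i\le0\})+\sigma_u\,O_P\big(h^{1/4}+\sqrt{ph}\big).$$

(c) Let $k_b(t)=b^{-1}(1-|t|/b)_+$ with $b=(ph)^{1/6}$. If $ph\to0$, standardised contrasts remain asymptotically $N(0,1)$ when $J$ is replaced by Powell's estimator $\hat J=\sum_i k_b(y_i-x_i^\top\hat\beta)x_ix_i^\top$.

(d) Suppose instead that $(x_i,y_i)$ are i.i.d., $Ex_1x_1^\top=I$, and (A) holds conditionally on the design. With $\bar J=EJ/n$,
$$d_{\rm TV}\big(\mathcal L(\sqrt n(\hat\beta-\beta)),N(0,\nu\bar J^{-2})\big)\le C\Big(\frac{p\,E\max_i|x_i|^2+E|x_1|^4}{n}\Big)^{1/2}.$$
For sub-Gaussian covariates the right side is $O(\sqrt{p(p+\log n)/n})$.

The threshold cannot be improved for contrasts either. Take $p$ groups of odd size $m\to\infty$, with $\tau=1/2$ and errors $\mathrm{Exp}(1)-\log2$. Each group median has bias $\sum_{j=(m+1)/2}^m j^{-1}-\log 2\sim1/(2m)$ and variance $\sim1/m$. Their standardised average has mean $\sim p/(2\sqrt n)$ and variance tending to one.

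These are worst-case statements. Particular contrasts can be normal for larger $p$, and we do not claim that $\sqrt{ph}$ is optimal for every unbalanced design.

### Method

We start from the idea that Madrid Padilla, Tansey and Chen [MTC22] use to obtain estimation rates for ReLU networks. The check loss is Lipschitz, so contraction removes the errors from its empirical process. Its expectation is locally quadratic, with curvature determined only by the density near the quantile. This confines all fitted values to a small window, whatever the tails (Section 3).

We then carry this locality from rates to distributions. An observation affects optimality only through the sign of its residual, and this yields exact orthogonality relations at $\hat\beta$ (Section 4). They replace the usual Bahadur expansion, whose remainder causes the cubic condition, by an expansion with remainder $\sqrt{ph}$ (Section 5). Finally, $\hat\beta$ is nearly Gaussian given the residual signs, which provides the smoothing needed for total variation (Section 6).

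## 2. Notation and standard tools

By equivariance, assume $\beta=0$ and $\Sigma=I$. Let $X$ have rows $x_i^\top$, and put $\varepsilon=\sqrt{ph}$. Then
$$|x_i|^2=h_i,\qquad \sum h_i=p,\qquad \sum h_i^2\le\varepsilon^2.$$
For vectors $z_i$ and scalars or tensors $w_i$, we have
$$\Big\|\sum z_i\otimes w_i\Big\|_{\rm HS}^2\le\Big\|\sum z_iz_i^\top\Big\|_{\rm op}\sum\|w_i\|_{\rm HS}^2.\tag{1}$$

Let $t_*=\nu/(2K)$, and let $\bar t$ denote $t$ clipped to $[-t_*,t_*]$. On this interval the function
$$\ell_i=\frac{f_i}{F_i(1-F_i)}$$
is $C$-Lipschitz and takes values in $[4/K,4K/\nu]$. Set $\lambda_i=\ell_i(0)$, so that $J=\nu\sum\lambda_ix_ix_i^\top$. Set also $M=\nu\sum\lambda_i^2x_ix_i^\top$. The eigenvalues of $J$ and $M$ lie in $[c,C]$. Throughout, $G\sim N(0,I)$ is independent of everything else.

We use four standard facts.

**(T1) Symmetrisation and contraction** [LT91, Lemma 6.3 and Theorem 4.12]. Let $\phi_i$ be independent random 1-Lipschitz functions vanishing at zero, and let $\omega_i$ be independent random signs. For convex increasing $\Psi\ge0$,
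$$E\Psi\Big(\sup_{|\delta|\le q}\Big|\sum\big[\phi_i(x_i^\top\delta)-E\phi_i(x_i^\top\delta)\big]\Big|\Big)\le E\Psi\Big(4q\Big|\sum\omega_ix_i\Big|\Big).$$

**(T2) Hanson–Wright** [RV13, proof of Theorem 1.1]. For independent centred $\zeta_i\in[-1,1]$ and $|\gamma|\le c/\|\Theta\|_{\rm op}$,
$$E\exp\Big(\gamma\sum_{i\ne j}\Theta_{ij}\zeta_i\zeta_j\Big)\le\exp\big(C\gamma^2\|\Theta\|_{\rm HS}^2\big).$$

**(T3) Gaussian $L^1$ Poincaré inequality** [Pi86]. For Lipschitz $g$, $E|g(G)-Eg(G)|\le\sqrt{\pi/2}\,E|\nabla g(G)|$.

**(T4) Donsker–Varadhan inequality.** For bounded measurable $\Psi$,
$$E\Psi(u+\sigma G)\le \frac{|u|^2}{2\sigma^2}+\log Ee^{\Psi(\sigma G)}.$$

## 3. Localisation

Write $L(\delta)=\sum_i[\rho_\tau(e_i-x_i^\top\delta)-\rho_\tau(e_i)]$. The following is the curvature and contraction argument of [MTC22].

**Lemma 4.** For $0<q\le t_*/\sqrt h$, we have $P(|\hat\beta|\ge q)\le2^{p/2}e^{-cq^2}$.

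*Proof.* If $|\delta|=q$, then
$$EL(\delta)=\sum_i\int_0^{x_i^\top\delta}(F_i(t)-\tau)\,dt\ge \frac{q^2}{2K}.$$
If $|\hat\beta|\ge q$, convexity gives a point of this sphere at which $L\le0$. Hence $\sup_{|\delta|\le q}|L-EL|\ge q^2/(2K)$. Apply Markov's inequality and (T1) with $\Psi(z)=\exp(z^2/(64q^2))$, noting that
$$Ee^{|\sum\omega_ix_i|^2/4}=Ee^{\sum\omega_ix_i^\top G/\sqrt2}\le Ee^{|G|^2/4}=2^{p/2}.\qquad\square$$

## 4. Exact identities at the estimator

Put
$$t_i=x_i^\top\hat\beta,\qquad U_i=F_i(t_i),\qquad \hat s_i=\operatorname{sign}(e_i-t_i)\in\{-1,0,1\}.$$
Let $B=\{i:\hat s_i=0\}$, let $b_i=1\{i\in B\}$, and let $\mathcal F=\sigma(\hat\beta,\hat s)$.

The next lemma is the finite-sample density formula of [KB78], with the signs retained. Its conditional independence statement is analogous to the stopping-set property of convex hulls used in [BR16].

**Lemma 5.** Almost surely $|B|=p$ and the submatrix $X_B$ is invertible. Given $\mathcal F$, the errors are independent. For $i\in B$ we have $e_i=t_i$, and every other $e_i$ has its original law conditioned on its side of $t_i$.

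Moreover, $\hat s$ takes values in a deterministic set $\mathcal S$ with the following property. For $s\in\mathcal S$ with zero set $B$, the measure $P(\hat s=s,\hat\beta\in d\delta)$ has, on $\{|\delta|\le t_*/\sqrt h\}$, the density
$$g_s(\delta)=|\det X_B|\prod_{s_i=0}f_i(x_i^\top\delta)\prod_{s_i<0}F_i(x_i^\top\delta)\prod_{s_i>0}\big(1-F_i(x_i^\top\delta)\big).\tag{2}$$

*Proof.* The function $L$ is convex and piecewise linear. So $\delta=\hat\beta$ exactly when, for every $u\ne0$, either $L'(\delta;u)>0$, or $L'(\delta;u)=0$ and $u$ is lexicographically positive. This condition depends only on the design and the residual signs at $\delta$.

The condition forces the rows with zero residual to span $\mathbb R^p$. Indeed, a nonzero $u$ orthogonal to them has $L'(\delta;-u)=-L'(\delta;u)$, so one of $\pm u$ violates it. By independence and continuity, almost surely no hyperplane through $p$ observations with linearly independent rows contains another observation. Hence $|B|=p$.

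Let $\mathcal S$ be the set of patterns that satisfy the condition and have exactly $p$ zeros. For $s\in\mathcal S$,
$$\{\hat s=s\}=\bigcap_{i\notin B}\big\{\operatorname{sign}(e_i-x_i^\top X_B^{-1}e_B)=s_i\big\},$$
and $\hat\beta=X_B^{-1}e_B$ on this event. Given $e_B$, it is a product event, which proves the conditional statement. The substitution $e_B=X_B\delta$ gives (2). $\square$

Call $(\xi_i)$ a *system* if $\xi_i=E[\phi_i(e_i)\mid\mathcal F]$ for bounded deterministic functions $\phi_i$ with $E\phi_i(e_i)=0$. The errors are independent both unconditionally and given $\mathcal F$. Therefore every system satisfies
$$E\prod_{i\in W}\xi_i=E\prod_{i\in W}\phi_i(e_i)=0\qquad\text{for every nonempty }W\subset\{1,\dots,n\}.\tag{3}$$
In particular, its members are centred and orthogonal.

Define
$$\eta_i=(1-U_i)1\{e_i\le t_i\}-U_i1\{e_i\ge t_i\}\in[-1,1].$$

**Lemma 6.** Let $A_i$ be Lipschitz functions with $A_i(t)=A_i(\bar t)$. Then
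$$\xi_i[A_i]=A_i(t_i)\eta_i+b_i\,A_i'(t_i)/\ell_i(\bar t_i)$$
is a system. In particular, $\eta_i=E[\zeta_i\mid\mathcal F]$ with $\zeta_i=1-2F_i(e_i)$.

*Proof.* Take $\phi_i(t)=A_i(t)(1-2F_i(t))+A_i'(t)/\ell_i(\bar t)$, using a bounded version of $A_i'$ that vanishes outside $[-t_*,t_*]$. The product rule gives
$$\int_{-\infty}^t\phi_i\,dF_i=A_i(t)F_i(t)(1-F_i(t)).$$
So $\phi_i(e_i)$ is centred. Its conditional means below and above $t$ are $A_i(t)(1-F_i(t))$ and $-A_i(t)F_i(t)$. Apply Lemma 5. $\square$

Optimality provides numbers $a_i\in[0,1]$, equal to $1\{e_i<t_i\}$ for $i\notin B$, such that
$$\sum(a_i-\tau)x_i=0.$$
They are functions of $\hat s$, because $X_B$ is invertible. By definition of $\eta_i$,
$$|\eta_i-(a_i-U_i)|\le b_i.\tag{4}$$

Let $\kappa\in(0,t_*)$ be a small constant, fixed in Section 5. Put $q_0=\kappa/\sqrt h$ and $\mathcal E=\{|\hat\beta|\le q_0\}$. On $\mathcal E$ we have $\max|t_i|\le\kappa$. Define
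$$D=\sup_{|u|\le1}\sum_{i\in B}|x_i^\top u|,\qquad R=D+\|t\|_4^2,\qquad T=\sum\lambda_i(a_i-\tau)x_i.$$
On $\mathcal E$, (4) gives $\eta_i=a_i-\tau-\nu\lambda_it_i+O(b_i+t_i^2)$. Multiply by $x_i$, or by $\lambda_ix_i$, and sum. Using (1), we obtain on $\mathcal E$
$$r:=\hat\beta+J^{-1}\sum\eta_ix_i=O(R),\tag{5}$$
$$\sum\lambda_i\eta_ix_i=T-M\hat\beta+O(R).\tag{6}$$
Here $O(R)$ denotes a vector of norm at most $CR$.

## 5. The remainder

The trivial bound $D\le p\sqrt h$ would again give the cubic condition. The next result gains a factor $\sqrt p$ without any assumption on the design.

**Proposition 7.** If $\kappa$ and $\varepsilon$ are below a constant depending only on $\tau$ and $K$, then $E[R1_{\mathcal E}]\le C\varepsilon$.

*Proof.* Constants in this proof do not depend on $\kappa$. Put $H=XJ^{-1}X^\top$ and $t^0=-H\eta$, so that $t=t^0+Xr$. Note that $\|H\|_{\rm op}\le C$, $H_{ii}\le Ch_i$ and $\sum_jH_{ij}^2\le Ch_i$.

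*Step 1: the fourth powers.* Jensen's inequality gives
$$E(t_i^0)^4\le E\Big(\sum_jH_{ij}\zeta_j\Big)^4\le Ch_i^2,$$
so $E\|t^0\|_4^2\le C\varepsilon$. Since $t_i^2=t_it_i^0+t_ix_i^\top r$, on $\mathcal E$ we have $\|t\|_4^2\le\|t\|_4\|t^0\|_4+\kappa|r|$. By (5),
$$\|t\|_4^2\le\|t^0\|_4^2+C\kappa R\qquad\text{on }\mathcal E.\tag{7}$$

*Step 2: the intersection of $B$ with a fixed set.* For a deterministic set $W$, write $h(W)=\sum_{i\in W}h_i$. We claim that there are constants $c_1,C_1>0$ with
$$E\Big[1_{\mathcal E}\exp\big(c_1|B\cap W|-C_1h(W)-C_1|r|^2\big)\Big]\le1.\tag{8}$$

Apply Lemma 6 with $A_i(t)=\bar t$, and take $\theta=1/(4K)$. Then $|\theta\xi_i|\le1/2$. By (3), the product $\Pi=\prod_{i\in W}(1+\theta\xi_i)$ has mean one.

On $\mathcal E$ we have $\xi_i=t_i\eta_i+b_i/\ell_i(t_i)$. Hence
$$\theta^{-1}\log(1+\theta\xi_i)\ge\xi_i-\theta\xi_i^2\ge cb_i+t_i\eta_i-t_i^2.$$
Let $P_W$ be the coordinate projection onto $W$. Sum over $W$, substitute $t=-H\eta+Xr$, and use
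$$|r^\top X^\top P_W\eta|\le|r|^2+|X^\top P_W\eta|^2,\qquad |P_Wt|^2\le2|P_WH\eta|^2+2|r|^2.$$
This gives, on $\mathcal E$,
$$c|B\cap W|\le\theta^{-1}\log\Pi+\eta^\top\Theta\eta+3|r|^2,$$
where
$$\Theta=HP_W+P_WXX^\top P_W+2HP_WH.$$

The last two summands of $\Theta$ are positive semidefinite, with bounded operator norm and trace at most $Ch(W)$. Together with the bounds on $H$, this shows
$$\|\Theta\|_{\rm op}\le C,\qquad \sum|\Theta_{ii}|+\|\Theta\|_{\rm HS}^2\le Ch(W).$$
Therefore $\eta^\top\Theta\eta\le Ch(W)+Y$, where, by conditional independence,
$$Y=\sum_{i\ne j}\Theta_{ij}\eta_i\eta_j=E\Big[\sum_{i\ne j}\Theta_{ij}\zeta_i\zeta_j\,\Big|\,\mathcal F\Big].$$
For a small constant $\gamma\le\theta/2$, Cauchy–Schwarz, Jensen and (T2) give
$$Ee^{\gamma(\theta^{-1}\log\Pi+Y)}\le(E\Pi^{2\gamma/\theta})^{1/2}(Ee^{2\gamma Y})^{1/2}\le e^{Ch(W)}.$$
This proves (8).

*Step 3: all directions at once.* We use the PAC-Bayesian Gaussian perturbation device (see [AC11]), with a different variance at each level. Let
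$$N_u(y)=\#\{i\in B:|x_i^\top u|\ge y\},\qquad y_0=\sqrt{h/p}.$$
For $y\in[y_0,\sqrt h]$ put
$$\sigma_y^2=p^{-1}(y/y_0)^{3/2},\qquad W_y(g)=\{i:|x_i^\top g|\ge y\}.$$
Let $\Psi_y(g)$ be the exponent in (8) for $W=W_y(g)$, and let $Z_y=1_{\mathcal E}\,E_Ge^{\Psi_y(\sigma_yG)}$. By (8) and Fubini, $EZ_y\le1$.

On $\mathcal E$, (T4) gives, simultaneously for all $|u|\le1$,
$$E_G\Psi_y(u+\sigma_yG)\le\sigma_y^{-2}+Z_y.$$
The probability that $i\in W_y(u+\sigma_yG)$ is at least $1/2$ when $|x_i^\top u|\ge y$. It is always at most
$$1\{|x_i^\top u|\ge y/2\}+P(2\sigma_y\sqrt h\,|G_1|\ge y),$$
and the last probability equals $P(16y_0G_1^4\ge y)$. Consequently, on $\mathcal E$,
$$N_u(y)\le C\Big[\sigma_y^{-2}+\sum_ih_i1\{|x_i^\top u|\ge y/2\}+pP(16y_0G_1^4\ge y)+Z_y+|r|^2\Big].$$

Integrate over $[y_0,\sqrt h]$. The first three terms in brackets contribute at most
$$2py_0=2\varepsilon,\qquad 2\sum h_i|x_i^\top u|\le2\varepsilon,\qquad 48py_0=48\varepsilon,$$
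respectively. Also $\sum_{i\in B}|x_i^\top u|\le py_0+\int_{y_0}^{\sqrt h}N_u(y)\,dy$. Put $\bar Z=\int_{y_0}^{\sqrt h}Z_y\,dy$, so that $E\bar Z\le\sqrt h\le\varepsilon$. We obtain
$$D\le C(\varepsilon+\bar Z+\sqrt h\,|r|^2)\qquad\text{on }\mathcal E.\tag{9}$$

*Step 4: absorption.* On $\mathcal E$ we have $R\le p\sqrt h+\kappa|\hat\beta|$, so $\sqrt hR\le\varepsilon^2+\kappa^2$. By (5), $\sqrt h|r|^2\le C(\varepsilon^2+\kappa^2)R$. Adding (7) and (9) gives
$$R\le\|t^0\|_4^2+C(\varepsilon+\bar Z)+C(\kappa+\varepsilon^2)R\qquad\text{on }\mathcal E.$$
Choose $\kappa$ and $\varepsilon$ so that the last coefficient is at most $1/2$, and take expectations. $\square$

## 6. Proof of Theorem 1

Fix $\kappa$ as in Proposition 7. We may assume that $\varepsilon$ is below a small constant, since otherwise the theorem is trivial. As $p=\varepsilon^2/h$, Lemma 4 then gives
$$P(|\hat\beta|\ge q_0/2)\le e^{-c/h}\le Ch,\qquad E[|\hat\beta|^21_{\mathcal E}]\le Cp.\tag{10}$$
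It follows that
$$E\sum h_i(\bar t_i^{\,2}+b_i)\le hE[|\hat\beta|^21_{\mathcal E}]+pP(\mathcal E^c)+ph\le C\varepsilon^2.\tag{11}$$
By orthogonality, every system with $|\xi_i|\le C(|\bar t_i|+b_i)$ therefore satisfies
$$E\Big|\sum\xi_iz_i\Big|\le C\varepsilon\qquad\text{for deterministic }z_i\text{ with }|z_i|^2\le Ch_i.\tag{12}$$

### 6.1 Given the signs, the estimator is nearly Gaussian

We first show that
$$d_{\rm TV}\big(\mathcal L(\hat\beta),\mathcal L(M^{-1}T+M^{-1/2}G)\big)\le C\varepsilon.\tag{13}$$

On $\{|\delta|\le q_0\}$, the density (2) is positive and Lipschitz. Its $i$th factor has logarithmic derivative $\ell_i(t_i)\eta_i$ if $i\notin B$, and bounded logarithmic derivative if $i\in B$. Take $A_i(t)=\ell_i(\bar t)-\lambda_i$. Almost surely on $\mathcal E$,
$$\nabla\log g_{\hat s}(\hat\beta)=\sum\lambda_i\eta_ix_i+\sum\xi_i[A_i]x_i+O(D).$$
By (6), (12) and Proposition 7,
$$E\big[1_{\mathcal E}\,|\nabla\log g_{\hat s}(\hat\beta)-T+M\hat\beta|\big]\le C\varepsilon.\tag{14}$$

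Recall that $T=T_{\hat s}$ depends only on the signs. Let $\gamma_s$ be the density of $N(M^{-1}T_s,M^{-1})$. Let $\chi:\mathbb R^p\to[0,1]$ be a $C$-Lipschitz cutoff, equal to one on $|\delta|\le q_0/2$ and to zero on $|\delta|\ge q_0$. Put $\pi_s=\int\chi g_s$. Applying (T3), after an affine change of variables, to $\chi g_s/\gamma_s$ gives
$$\int|\chi g_s-\pi_s\gamma_s|\le C\int\big(\chi\,|\nabla\log g_s-T_s+M\delta|+|\nabla\chi|\big)g_s\,d\delta.$$
By (10) and (14), the sum of the right sides over $s\in\mathcal S$ is at most $C\varepsilon$.

The two laws in (13) exceed $\sum_s\chi g_s$ and $\sum_s\pi_s\gamma_s$, respectively, by positive measures of mass $E[1-\chi(\hat\beta)]\le Ch$. This proves (13).

### 6.2 A smoothed central limit theorem

For a Borel set $\mathcal A$, let $\varphi(w)=P(w+G\in\mathcal A)$. The tensor $\nabla^k\varphi(w)$ is the expectation of $1_{\mathcal A}(w+G)$ times the $k$th Hermite tensor of $G$. Hermite orthogonality and Cauchy–Schwarz give
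$$\|\nabla^k\varphi(w)\|_{\rm HS}\le\sqrt{k!}.\tag{15}$$

**Lemma 8.** Suppose $\sum z_iz_i^\top\preceq CI$ and $|z_i|^2\le Ch_i$. Let $Y_i$ be independent centred Bernoulli variables with variances $v_i$. Let $Z\sim N(0,\Gamma)$, where $\Gamma=\sum v_iz_iz_i^\top$. Then, for every $w$,
$$\Big|E\varphi\Big(w+\sum Y_iz_i\Big)-E\varphi(w+Z)\Big|\le C\varepsilon,\qquad |E\varphi(w+Z)-\varphi(w)|\le\|\Gamma\|_{\rm HS}.$$

*Proof.* The second bound follows from (15) and
$$\frac d{d\alpha}E\varphi(w+\sqrt\alpha Z)=\frac12E\langle\nabla^2\varphi(w+\sqrt\alpha Z),\Gamma\rangle.$$

For the first, we use the zero-bias identity $E[Y_ig(Y_i)]=v_iEg'(Y_i^*)$ [GR97]. Here $Y_i^*$ is independent of everything else and uniform on the unit interval between the two values of $Y_i$. Take $Z$ independent of the $Y_i$, and put
$$S_\alpha=w+\sqrt\alpha\sum Y_iz_i+\sqrt{1-\alpha}\,Z,\qquad d_i=\sqrt\alpha(Y_i^*-Y_i)\in[-1,1].$$
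The identity and Gaussian integration by parts give
$$\frac d{d\alpha}E\varphi(S_\alpha)=\frac12\sum v_iE\big\langle\nabla^2\varphi(S_\alpha+d_iz_i)-\nabla^2\varphi(S_\alpha),\,z_i^{\otimes2}\big\rangle.$$
By Taylor's formula and (15), this equals
$$\frac12E\Big\langle\nabla^3\varphi(S_\alpha),\sum v_id_iz_i^{\otimes3}\Big\rangle+O\Big(\sum|z_i|^4\Big).$$
By (1), the tensor sum has norm at most $C(\sum|z_i|^4)^{1/2}\le C\varepsilon$. Integrate over $\alpha\in(0,1)$. $\square$

### 6.3 Conclusion

Put $z_i=M^{-1/2}(\lambda_iI-MJ^{-1})x_i$. These vectors satisfy the hypotheses of Lemma 8. Expanding the product gives
$$\Gamma:=\nu\sum z_iz_i^\top=\nu M^{1/2}J^{-2}M^{1/2}-I.\tag{16}$$
By (5) and (6), $M^{-1/2}T=\sum\eta_iz_i+O(R)$ on $\mathcal E$.

Let
$$\psi_i=1\{e_i\le0\}-\tau,\qquad m_i=E[\psi_i\mid\mathcal F],\qquad v_i=\operatorname{Var}(\psi_i\mid\mathcal F).$$
For $i\notin B$, Lemma 5 gives
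$$|P(e_i\le0\mid\mathcal F)-a_i|\le|U_i-\tau|/\nu\le C|\bar t_i|.$$
Hence, for all $i$,
$$|m_i-\eta_i|\le C(|\bar t_i|+b_i),\qquad v_i\le C|\bar t_i|.\tag{17}$$

In the following list, consecutive quantities differ by at most $C\varepsilon$:
$$E\varphi(M^{-1/2}T),\quad E\varphi\Big(\sum\eta_iz_i\Big),\quad E\varphi\Big(\sum m_iz_i\Big),\quad E\varphi\Big(\sum\psi_iz_i\Big),\quad E\varphi(\Gamma^{1/2}G).$$

1. The first comparison uses Proposition 7 and (10), since $\varphi$ is bounded and 1-Lipschitz.
2. The second uses (12), since $(m_i-\eta_i)$ is a system.
3. For the third, apply both parts of Lemma 8 conditionally on $\mathcal F$, with $Y_i=\psi_i-m_i$ and $w=\sum m_iz_i$. By (1), (11) and (17), $E\|\sum v_iz_iz_i^\top\|_{\rm HS}^2\le CE\sum h_iv_i^2\le C\varepsilon^2$.
4. The fourth is Lemma 8 with $Y_i=\psi_i$.

These bounds are uniform in $\mathcal A$. So $M^{-1/2}T+G$ is within $C\varepsilon$ of $N(0,\Gamma+I)$ in total variation. By (16),
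$$M^{-1/2}(\Gamma+I)M^{-1/2}=\nu J^{-2}=V.$$
Together with (13), this proves Theorem 1. $\square$

## 7. Proof of Theorem 2

Let $\Lambda\ge1$ be a constant chosen below. Take $F$ with density bounded by 2 and
$$F(t)=\tau+t-\Lambda t^2\qquad\text{for }|t|\le\nu/(4\Lambda).$$
Then (A) holds with $K=4\Lambda/\nu$, and $V=\nu I$. Let $Z\sim N(0,\nu I)$, let $\Delta$ be the total variation distance in question, and put $\alpha=p/\sqrt n$. Below, $C_0$ denotes absolute constants, and $C_\Lambda$ denotes constants depending on $\tau$ and $\Lambda$.

We evaluate the statistic
$$w(\delta)=n^{-1/2}\sum\big(\tau-F(x_i^\top\delta)\big)$$
at $\hat\beta$ and at $Z$.

**At the estimator.** Relations (3) and (4) do not require $\varepsilon$ to be small. The intercept gives $\sum(a_i-\tau)=0$. So $S=n^{-1/2}\sum\eta_i$ satisfies
$$|w(\hat\beta)-S|\le\alpha,\qquad ES=0,\qquad ES^2\le1.\tag{18}$$
As in McLeish's argument [M74], (3) also gives
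$$1=E\prod_j\Big(1+\frac{\mathrm i\,\eta_j}{\sqrt n}\Big)=E\exp\Big(\mathrm iS+\frac1{2n}\sum\eta_j^2+O(n^{-1/2})\Big),$$
with an absolute implied constant.

For $j\notin B$ we have
$$(a_j-\tau)^2=\nu+(1-2\tau)(a_j-\tau),\qquad |\eta_j^2-(a_j-\tau)^2|\le4|t_j|.$$
Hence
$$E\Big|\frac1n\sum\eta_j^2-\nu\Big|\le C_0\Big(\frac pn+E\min\{1,|\hat\beta|/\sqrt n\}\Big)\le C_0(\alpha+\Delta).$$
Taking imaginary parts in the product identity gives $|E\sin S|\le C_0(\alpha+\Delta)$. By (18) and the definition of $\Delta$,
$$E\sin w(Z)\le C_0(\alpha+\Delta).\tag{19}$$

**At the Gaussian vector.** Write $w(Z)=-N+Q$, where $N=n^{-1/2}\sum x_i^\top Z$. Because of the intercept, $N$ is the projection of $Z$ on a unit vector. For all $t$,
$$|\tau+t-F(t)|\le C_\Lambda t^2,\qquad|\tau+t-F(t)-\Lambda t^2|\le C_\Lambda|t|^3.$$
Since $\sum h_i^{3/2}\le p\sqrt h$, it follows that
$$EQ^2\le C_\Lambda\alpha^2,\qquad E\big|Q-\Lambda|Z|^2/\sqrt n\big|\le C_\Lambda\sqrt h\,\alpha.$$
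Also $E[|Z|^2\cos N]=(\nu p-\nu^2)e^{-\nu/2}\ge\nu p/2$. Expanding the sine around $-N$, we obtain
$$E\sin w(Z)\ge\big(\Lambda\nu/2-C_\Lambda(\sqrt h+\alpha)\big)\alpha,\qquad Ew(Z)\ge(\Lambda\nu-C_\Lambda\sqrt h)\alpha.\tag{20}$$

**Comparison.** Fix $\Lambda$ with $\Lambda\nu/2\ge C_0+3$, where $C_0$ is the constant in (19). Assume that $h$ is small enough that $C_\Lambda\sqrt h\le1$ in (20).

If also $C_\Lambda\alpha\le1$, then (19) and (20) give $\Delta\ge\alpha/C_0$.

Otherwise $\alpha$ is bounded below by a constant. By (18) and (20), $Ew(Z)-Ew(\hat\beta)\ge\alpha$. Both variables have $L^2$ norm at most $C_\Lambda(1+\alpha)$. A maximal coupling and Cauchy–Schwarz give $\alpha\le C_\Lambda(1+\alpha)\sqrt\Delta$, so $\Delta\ge c$. $\square$

## 8. Proof of Corollary 3

(a) Apply Theorem 1 with two lexicographic orders, whose first coordinates are $u^\top b$ and $-u^\top b$. The two resulting contrasts bracket $u^\top\tilde\beta$.

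(b) Take $|u|=1$ in the normalised coordinates, so that $\sigma_u\asymp1$, and put $w_i=u^\top J^{-1}x_i$. By (5), Proposition 7, (10), (12) and (17),
$$u^\top\hat\beta=-\sum w_im_i+O_P(\varepsilon).$$
Given $\mathcal F$, the sum $\sum w_i(\psi_i-m_i)$ is centred, with variance
$$\sum w_i^2v_i\le C\sum w_i^2|t_i^0|+C\sqrt h\,|r|=O_P(\sqrt h).$$

(c) By (10), $\max|t_i|=O_P(\varepsilon)$. Replacing residuals by errors therefore changes $\hat J$ by $O_P(\varepsilon/b^2)$ in operator norm. The resulting sum has bias $O(b)$ in operator norm, and Hilbert–Schmidt variance at most $\sum h_i^2/b^2$. Since $b=\varepsilon^{1/3}$, we get $\|\hat J-J\|_{\rm op}=O_P(\varepsilon^{1/3})$. Apply Slutsky's lemma.

(d) In the original coordinates, let $d=\|\Sigma/n-I\|_{\rm HS}+\|J/n-\bar J\|_{\rm HS}$. Then $Ed\le C(E|x_1|^4/n)^{1/2}$. When $d\le c$, we have $h\le2\max|x_i|^2/n$, and Pinsker's inequality gives
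$$d_{\rm TV}\big(N(0,nV),N(0,\nu\bar J^{-2})\big)\le Cd.$$
Apply Theorem 1 conditionally on the design, take expectations, and bound $P(d>c)$ by Markov's inequality. $\square$
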